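\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sRep}{sRep}

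\begin{document}

\title[Rank-finiteness without semisimplicity]{Rank-finiteness for non-semisimple modular categories and the symplectic fermion exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius--Perron dimension of a semisimple modular category is bounded in terms of its rank, that is, its number of simple objects. Without semisimplicity this fails in rank four because of the symplectic fermion categories. We prove that up to rank four they are the only source of failure.

In arbitrary rank we prove the bound for all modular categories whose simple projective objects have rational modified dimensions, unless these dimensions satisfy an explicit cancellation relation, as they do for symplectic fermions. In particular, the bound holds whenever there is a single simple projective object. The proof shows that higher Frobenius--Schur indicators of projective objects are given by polynomials whose number of monomials is bounded in terms of the rank.
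\end{abstract}

\keywords{modular categories, rank-finiteness, modified traces, Frobenius--Schur indicators, symplectic fermions}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We bound the Frobenius--Perron dimension of non-semisimple modular categories in terms of their number of simple objects. Here a \emph{modular category} is a factorisable finite ribbon category over $\bC$, and its \emph{rank} is the number of isomorphism classes of simple objects. We begin by recalling where the problem comes from.

\medskip

Landau showed that the order of a finite group is bounded in terms of its number of conjugacy classes \cite{La}. His argument writes $1$ as a sum of a bounded number of unit fractions, and it extends to fusion categories of integer dimension \cite{ENO}. The rank-finiteness theorem of Bruillard, Ng, Rowell and Wang \cite{BNRW} gives such a bound for all semisimple modular categories. It is the basis for their classification by rank.

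The corresponding programme without semisimplicity was started by Chang, Kolt, Wang and Zhang \cite{CKWZ}. The following is known.
\begin{itemize}
\item A non-semisimple modular category has at least one simple projective object \cite{CW,GR} and at least two non-projective simple objects. Its rank is thus at least three. Rank three is attained by the small quantum group of $sl(2)$ at a cube root of unity \cite{CKWZ}.
\item Rank-finiteness fails in rank four \cite{CKWZ}. The category of $n$ pairs of symplectic fermions \cite{Ru} is the representation category of a factorisable ribbon quasi-Hopf algebra of dimension $4^{n+1}$ with four simple modules, two of them projective \cite{FGR}.
\end{itemize}
This leaves open how much of rank-finiteness survives, and whether symplectic fermions are the only exception in low rank. We know of no bound in terms of the rank alone, even in rank three.

To state our results, let $\cC$ be a modular category and let $\Pi$ be its set of isomorphism classes of simple projective objects. Categorical dimensions vanish on $\Pi$ unless $\cC$ is semisimple, but each $Y\in\Pi$ has a non-zero \emph{modified dimension} $m_Y$, defined up to a common factor \cite{GR}. We fix this factor by $m_Q=1$, where $Q\in\Pi$ is the Frobenius--Perron object of \cite{EGNO}, see Section~\ref{sec:proj}. Our main result is a non-semisimple version of Landau's theorem.

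\begin{theorem}\label{thm:main}
For each $r$ there is an effectively computable constant $c(r)$ with the following property. Let $\cC$ be a modular category of rank $r$ such that $m_Y^2\in\bQ$ for all $Y\in\Pi$. If $\FP\cC>c(r)$, then there is a real number $u\ge1$ with
\begin{equation}\label{eq:cancel}
\sum_{Y\in\Pi,\ |m_Y|\le u} m_Y\,\FP Y=0 \ .
\end{equation}
\end{theorem}

For symplectic fermions the two simple projectives have Frobenius--Perron dimension $2^n$ and modified dimensions $1$ and $-1$, so the alternative \eqref{eq:cancel} cannot be dropped. The sum always contains the term $Y=Q$, which gives:

\begin{corollary}\label{cor:pos}
If all $m_Y$ are positive rational numbers, then $\FP\cC\le c(r)$. In particular, this bound holds for every modular category of rank $r$ with only one simple projective object.
\end{corollary}

The last condition is the one satisfied by factorisable small quantum groups at odd roots of unity, where $Q$ is the Steinberg module, see \cite[Sec.\,3]{EGNO}.

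For a non-zero purely odd super-vector space $W$, write $\sRep(W)$ for the symmetric category of finite-dimensional super-modules over the exterior algebra of $W$. We say that $\cC$ is \emph{of symplectic fermion type} if it has a Lagrangian subcategory of the form $\sRep(W)$. By \cite{GS}, for each $W$ there are exactly sixteen non-degenerate braided finite tensor categories with this property. They include the symplectic fermion categories with $n=\dim W$.

\begin{theorem}\label{thm:two}
A modular category with exactly two non-projective simple objects either has rank three, or has rank four and is of symplectic fermion type.
\end{theorem}

Together, these results settle the question in the first ranks where it arises.

\begin{theorem}\label{thm:four}
The modular categories of rank at most four which are not of symplectic fermion type have bounded Frobenius--Perron dimension. They therefore realise only finitely many fusion rules and Cartan matrices.
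\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}. Landau's equation is replaced by the number
\begin{equation}\label{eq:alpha}
\alpha=\frac{1}{\FP\cC}\sum_{Y\in\Pi}m_Y\,\FP Y \ ,
\end{equation}
which equals $1$ for a semisimple category with positive dimensions. In general $\alpha$ is only rational, and we need to control its denominator. We show that $\alpha$ is the constant term of a polynomial which interpolates the higher Frobenius--Schur indicators of $Q$ along an arithmetic progression. This polynomial takes integer values and has at most $r^2$ monomials. It follows that the denominator of $\alpha$ grows at most like a power of $\log\FP\cC$, and this suffices for Landau's argument.

Several of our tools come from earlier work. Indicators indexed by curves on the torus, their behaviour under Dehn twists, and their use in Galois arguments are due to Sommerh\"auser--Zhu \cite{SZ} and Ng--Schauenburg \cite{NS} in the semisimple case. Reduction of the $p$-th indicator modulo $p$ was used in \cite{KSZ}. Indicator sequences of non-semisimple Hopf algebras were studied in \cite{KMN,Sh1}. Codegrees of simple projectives and tensor powers of $Q$ appear in \cite{EGNO,EN}, where categories of dimension $p$ and $pq$ are shown to be semisimple.

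\begin{remark}
\mbox{}
\begin{enumerate}
\item We bound dimensions, and hence fusion rules and Cartan matrices. In the semisimple case, Ocneanu rigidity then gives finitely many equivalence classes. We do not prove such a statement here.
\item Beyond rank four we do not show that \eqref{eq:cancel} forces the presence of symplectic fermions, and we do not treat irrational $m_Y^2$. Theorems~\ref{thm:two} and~\ref{thm:four} need no rationality assumption.
\end{enumerate}
\end{remark}

Section~\ref{sec:proj} collects known results on simple projective objects. In Section~\ref{sec:torus} we construct two Dehn twist operators, and in Section~\ref{sec:poly} we use them to obtain the indicator polynomials. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bound}, and Theorems~\ref{thm:two} and~\ref{thm:four} in Section~\ref{sec:two}. The appendix contains an elementary lemma on polynomials.

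\subsection*{Conventions}
Tensor subcategories are closed under subquotients, but not necessarily under extensions. The centraliser of a tensor subcategory $\cE$ is denoted by $\cE'$, and $\cE$ is Lagrangian if $\cE'=\cE$. By \cite{Sh2}, factorisability of $\cC$ is equivalent to triviality of $\cC'$, and also to $\cC\boxtimes\cC^{\mathrm{rev}}\to\cZ(\cC)$ being an equivalence.

\section{Simple projective objects}\label{sec:proj}

In this section we fix notation and review the characters attached to simple projective objects. From here on, $\cC$ is a modular category of rank $r$ with twist $\theta$, and $\D:=\FP\cC$.

For $U\in\Irr(\cC)$ let $P_U$ be its projective cover. Let $\Gr$ be the complexified Grothendieck ring, with classes $[X]$. Let $K$ be the complexified split Grothendieck group of projective objects, with classes $\langle P\rangle$ and basis $\langle P_U\rangle$. The tensor product makes $K$ a $\Gr$-module. We write $x\mapsto\bar x$ for the map $K\to\Gr$, $\langle P\rangle\mapsto[P]$, and $J$ for its image. Since $\cC$ is braided, $\bar x\,y=\bar y\,x$ for all $x,y\in K$.

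For $Y\in\Pi$, the partial trace over $X$ of the double braiding of $X$ and $Y$ is a scalar $\omega_Y(X)$. This defines a character $\omega_Y$ of $\Gr$. Set
\[
E_Y:=\sum_{U\in\Irr(\cC)}\omega_Y(U^*)\,\langle P_U\rangle\in K \ ,\qquad f_Y:=\omega_Y(\bar E_Y) \ .
\]
The number $f_Y$ is called the \emph{codegree} of $Y$.

\begin{proposition}[{\cite{GR}, \cite[Sec.\,3\,\&\,4]{EGNO}}]\label{prop:known}
\mbox{}
\begin{enumerate}
\item The map $Y\mapsto\omega_Y$ is a bijection from $\Pi$ to the set of characters of $\Gr$ which do not vanish on $J$. In particular, there is a unique $Q\in\Pi$ with $\omega_Q=\FP$.
\item We have $xE_Y=\omega_Y(x)E_Y$ for $x\in\Gr$. Each $f_Y$ is a non-zero algebraic integer. The elements $q_Y:=\bar E_Y/f_Y$ form a basis of $J^2$, and $\omega_Z(q_Y)=\delta_{Y,Z}$.
\item With the normalisation $m_Q=1$ we have, for $Y,Z\in\Pi$,
\[
f_Y=\D/m_Y^2 \ ,\qquad m_Y\,\omega_Y(Z)=m_Z\,\omega_Z(Y) \ .
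\]
Moreover, $m_{Y^*}=m_Y$ and $\omega_{Y^*}(X)=\omega_Y(X^*)$.
\item The $\omega_Y(X)$ are algebraic integers with $|\omega_Y(X)|\le\FP X$. We have $|f_Y|\le\D$, with equality only if $f_Y=\D$.
\end{enumerate}
\end{proposition}

The first identity in part (2) is stated in \cite{EGNO} for $\bar E_Y$. It holds in $K$ because $P_W$ occurs $[X^*\ot W:U]$ times as a direct summand of $X\ot P_U$.

By part (1), the absolute Galois group of $\bQ$ permutes the $\omega_Y$, and it permutes the $f_Y$ accordingly. By part (3), the number \eqref{eq:alpha} can be written as
\begin{equation}\label{eq:alpha2}
\alpha=\sum_{Y\in\Pi}\alpha_Y \ ,\qquad \alpha_Y:=\frac{\omega_Y(Q)}{f_Y}=\frac{m_Y\FP Y}{\D} \ .
\end{equation}
By part (2), each $x\in J^2$ equals $\sum_Y\omega_Y(x)q_Y$, and $q_Y\langle P\rangle=[P]E_Y/f_Y$ for $P$ projective. Setting $e:=\sum_Yq_Y$ we obtain
\begin{equation}\label{eq:powers}
e\langle P\rangle=\sum_{Y\in\Pi}\frac{\omega_Y(P)}{f_Y}\,E_Y \ ,\qquad
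\langle P^{\ot a}\rangle=\sum_{Y\in\Pi}\frac{\omega_Y(P)^a}{f_Y}\,E_Y\quad(a\ge3) \ .
\end{equation}
Since $eE_Y=E_Y$, the space $eK$ is the span of the $E_Y$.

\section{Traces in the Drinfeld centre and two Dehn twists}\label{sec:torus}

In this section we define two operators $T,T'$ on the space of universal traces of $\cZ(\cC)$. Geometrically, this space is the string-net space of the torus \cite{MSWY} and the operators are Dehn twists. We give a direct algebraic construction.

\subsection{The space $V$}
For a finite abelian category $\mathcal A$, let $\HH_0(\mathcal A)$ be the quotient of $\bigoplus_P\End(P)$, with $P$ running over the projective objects, by the relations $fg\sim gf$. It is finite-dimensional, and natural endomorphisms of the identity functor act on it. Write $\tr(f)$ for the class of $f$.

For a simple object $Z$, let $\tau_Z(\tr f)$ be the trace of the map induced by $f\in\End(P)$ on $\Hom(P,Z)$. The linear forms $\tau_Z$ are dual to the classes $\tr(\id_P)$ of the indecomposable projectives. These classes are thus linearly independent, and we identify $\tr(\id_P)$ with $\langle P\rangle$. In particular, $K\subset\HH_0(\cC)$.

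Using $\cZ(\cC)\simeq\cC\boxtimes\cC^{\mathrm{rev}}$ we set
\[
V:=\HH_0(\cZ(\cC))=\HH_0(\cC)\ot\HH_0(\cC) \ .
\]
Let $\Lambda\subset V$ be the lattice of rank $r^2$ with basis $\langle P_U\rangle\ot\langle P_W\rangle$, and put $\tau:=\tau_\one\ot\tau_\one$.

The twist of $\cZ(\cC)$ is $t=\theta\boxtimes\theta^{-1}$. Its eigenvalues form the set
\[
\Theta=\{\theta_U/\theta_W\mid U,W\in\Irr(\cC)\} \ ,
\]
which consists of roots of unity by Vafa's theorem \cite{Et}. Let $M$ be the least common multiple of their orders. Denote by $T$ the action of $t$ on $V$, and write its Jordan decomposition as $T=T_s\exp(N)$. Then
\begin{equation}\label{eq:N}
T_s^M=\id \ ,\qquad N=\mathsf n\ot\id-\id\ot\mathsf n \ ,
\end{equation}
where $\mathsf n$ is the logarithm of the unipotent part of $\theta$, acting on $\HH_0(\cC)$.

Let $I:\cC\to\cZ(\cC)$ be left adjoint to the forgetful functor. It preserves projectives, and every projective object of $\cZ(\cC)$ is a direct summand of some $I(P)$. The multiplicity of $P_U\boxtimes P_W$ in $I(P)$ is $\dim\Hom(P,U\ot W)$. The induced map $I:K\to V$ therefore satisfies
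\begin{equation}\label{eq:I}
I(E_Y)=E_Y\ot E_Y \ ,\qquad(\id\ot\tau_\one)\circ I=\id_K \ .
\end{equation}

\subsection{The second Dehn twist}
The object underlying $I(X)$ is the coend $\int^A A\ot X\ot A^*$ \cite{DS,BV}, which may be taken over projective $A$ only \cite[Prop.\,5.1.7]{KL}. For projective $P,P'$ this gives the familiar description by tubes,
\begin{equation}\label{eq:tube}
\Hom_{\cZ(\cC)}(I(P),I(P'))=\int^{A}\Hom(P\ot A,A\ot P') \ ,
\end{equation}
cf.\ \cite{MSWY}. Write $\{A,f\}$ for the class of $f:P\ot A\to A\ot P'$. If $Z\in\cZ(\cC)$ has half-braiding $\sigma_A:A\ot Z\to Z\ot A$, then precomposition with $\{A,f\}$ sends $\varphi:P'\to Z$ to the right partial trace over $A$ of $\sigma_A\circ(\id_A\ot\varphi)\circ f$. From this one reads off
\begin{align}
\{A',f'\}\circ\{A,f\}&=\{A\ot A',(\id_A\ot f')\circ(f\ot\id_{A'})\} \ ,\label{eq:comp}\\
t_{I(P)}&=\{P,\id_{P\ot P}\} \ .\label{eq:twist}
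\end{align}

\begin{lemma}\label{lem:Tprime}
There is a linear map $T':V\to V$ such that, for all projective $P,A$ and all $f:P\ot A\to A\ot P$,
\[
T'\tr\{A,f\}=\tr\{A,f\ot\id_A\} \ .
\]
On the right, $\{A,f\ot\id_A\}$ is an endomorphism of $I(P\ot A)$. The map $(T')^M$ is unipotent.
\end{lemma}

\begin{proof}
Let $\tilde V=\int^{P,A}\Hom(P\ot A,A\ot P)$, with both coends taken over the projectives of $\cC$. By \eqref{eq:tube}, $V$ is the quotient of $\tilde V$ by the relations $gh\sim hg$ for morphisms $g,h$ of $\cZ(\cC)$.

Composition with $t$ acts on $\tilde V$ by $f\mapsto\id_P\ot f$, and its $M$-th power is unipotent. Reversing the tensor product of $\cC$ gives a modular category with the same twist. It leaves $\tilde V$ unchanged and exchanges the roles of $P$ and $A$. Hence $f\mapsto f\ot\id_A$ defines an operator $T'$ on $\tilde V$ with $(T')^M$ unipotent.

It remains to see that $T'$ descends to $V$. Take $f:P\ot A\to A\ot P'$ and $f':P'\ot A'\to A'\ot P$, and set
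\begin{align*}
g&=\{A,f\ot\id_{A'\ot A}\}:\ I(P\ot A\ot A')\to I(P'\ot A'\ot A) \ ,\\
g'&=\{A',f'\ot\id_{A\ot A'}\}:\ I(P'\ot A'\ot A)\to I(P\ot A\ot A') \ .
\end{align*}
By \eqref{eq:comp}, $T'$ sends $\{A',f'\}\circ\{A,f\}$ to $g'g$, and it sends $\{A,f\}\circ\{A',f'\}$ to $gg'$. These have the same class in $V$.
\end{proof}

\section{Indicator polynomials}\label{sec:poly}

In this section we attach to each projective object a polynomial with few monomials. The result is Proposition~\ref{prop:poly}.

\subsection{Curves on the torus}
Fix a projective object $P$. For $a\ge1$ consider the rotation
\[
\rho_a:=\{P,\id_{P^{\ot(a+1)}}\}\in\End\big(I(P^{\ot a})\big) \ ,
\]
and for $b\ge1$ set $B(a,b):=\tr(\rho_a^b)\in V$. By \eqref{eq:comp} and \eqref{eq:twist} we have $\rho_a^b=\{P^{\ot b},\id\}$ and $\rho_a^a=t$. Together with Lemma~\ref{lem:Tprime} this gives
\begin{equation}\label{eq:equiv}
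T\,B(a,b)=B(a,a+b) \ ,\qquad T'B(a,b)=B(a+b,b) \ .
\end{equation}
Accordingly, we let $T$ and $T'$ act on pairs by $T(a,b)=(a,a+b)$ and $T'(a,b)=(a+b,b)$.

Suppose that $a$ is prime to $M$, and let $aa'\equiv1 \pmod M$. There is a unique natural automorphism $t^{1/a}$ with $a$-th power $t$ whose eigenvalues are $M$-th roots of unity. It acts on $V$ as $T^{1/a}=T_s^{a'}\exp(N/a)$. The automorphism $t^{-1/a}\rho_a$ has order dividing $a$, so it splits $I(P^{\ot a})$ into projective eigenobjects $R_\zeta$ with $\zeta^a=1$. Therefore
\begin{equation}\label{eq:eigen}
B(a,b)=(T^{1/a})^b\sum_{\zeta^a=1}\zeta^b\langle R_\zeta\rangle \ .
\end{equation}
We define
\begin{equation}\label{eq:psi}
\psi(a):=T^{-1/a}B(a,1)=\sum_{\zeta^a=1}\zeta\,\langle R_\zeta\rangle \ \in\ \Lambda\ot\bC \ .
\end{equation}
The number $\tau(\psi(a))$ is the trace of the rotation on $\Hom(P^{\ot a},\one)$, that is, the $a$-th Frobenius--Schur indicator of $P$.

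\subsection{Polynomiality}

\begin{proposition}\label{prop:poly}
There is a polynomial $\Psi(x)=\sum_{j\ge0}x^j\Psi_j$ with $\Psi_j\in\Lambda\ot\bQ$ such that $\Psi(a)=\psi(a)$ for all positive $a\equiv1\pmod M$. It has the following properties.
\begin{enumerate}
\item For these $a$ we have $\Psi(a)\in\Lambda$ and $|\tau(\Psi(a))|\le(\FP P)^a$. Furthermore, $\Psi(1)=I\langle P\rangle$.
\item $N^{j+1}\Psi_j=0$, and $N^j\Psi_j\ne0$ whenever $\Psi_j\ne0$. In particular, at most $r^2$ of the $\Psi_j$ are non-zero.
\item $\Psi_0=I(e\langle P\rangle)$.
\item For some multiple $M'$ of $M$, the vector $\Psi_0$ lies in a subspace $V_P\subset V$ which carries a representation of $SL(2,\bZ/M')$. In this representation the matrices $T,T'$ act as the operators $T,T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: rationality.} Extend the basis of $\Lambda$ to a basis of $V$. Let $\mathbb F\subset\bC$ be the field generated by the matrix entries of $T$ and $T'$. It contains the entries of $N=M^{-1}\log T^M$ and of $T_s$. Since
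\begin{equation}\label{eq:Ba1}
B(a,1)=(T')^{a-1}\,T\,I\langle P\rangle \ ,
\end{equation}
it also contains the coordinates of all $\psi(a)$.

As $\mathbb F$ is finitely generated, its algebraic elements form a number field. So there is a multiple $M'$ of $M$ such that every element of $\mathbb F$ which lies in a cyclotomic field lies in $\bQ(\mu_{M'})$. Let $a$ be prime to $M'$. By \eqref{eq:psi}, the coordinates of $\psi(a)$ lie in $\bZ[\mu_a]\cap\bQ(\mu_{M'})=\bZ$. For $b$ prime to $a$, the sum in \eqref{eq:eigen} is a Galois conjugate of $\psi(a)$. We conclude that
\begin{equation}\label{eq:Bab}
\psi(a)\in\Lambda \ ,\quad B(a,b)=T_s^{a'b}\exp\!\big(\tfrac baN\big)\psi(a)\qquad\text{if }\gcd(a,bM')=1 \ .
\end{equation}

\emph{Step 2: polynomials in two variables.} Since $(T')^M$ is unipotent, \eqref{eq:psi} and \eqref{eq:Ba1} show that $\psi(a)$ is a Laurent polynomial in $a$ on each invertible residue class modulo $M$. Let $\Psi$ be the one for the class of $1$. By \eqref{eq:Bab}, its coefficients lie in $\Lambda\ot\bQ$.

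Let $\gamma\in(\bZ/M')^2$ be a primitive vector, and let $\mathcal P_\gamma$ be the set of pairs of coprime positive integers which reduce to $\gamma$. This set is Zariski dense in $\bC^2$. Choose $l\ge0$ such that $a+lb$ is prime to $M'$ for $(a,b)\in\mathcal P_\gamma$. We have $B(a,b)=(T')^{-l}B(a+lb,b)$. By \eqref{eq:Bab}, $B$ therefore agrees on $\mathcal P_\gamma$ with a rational function $F_\gamma(x,y)$ whose denominator is a power of $x+ly$.

By density $F_\gamma$ is unique, and $l$ may be replaced by $l+M'$. So $F_\gamma$ is a polynomial. Again by density, \eqref{eq:equiv} gives
\begin{equation}\label{eq:Fequiv}
g\,F_\gamma(z)=F_{g\gamma}(gz)\qquad\text{for }g\in\{T,T'\},\ z\in\bC^2 \ .
\end{equation}
For $\gamma=(1,0)$ we have $F_\gamma(x,y)=\exp(\tfrac yxN)\Psi(x)$. Setting $y=0$ shows that $\Psi$ is a polynomial.

\emph{Step 3: the four properties.}

(1) The coordinates of $\Psi(a)=\psi(a)$ are rational, and they are algebraic integers by \eqref{eq:psi}. The same formula gives
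\[
|\tau(\psi(a))|\le\dim\Hom(P^{\ot a},\one)\le(\FP P)^a
\]
and $\psi(1)=I\langle P\rangle$.

(2) The homogeneous component of degree $j$ of $F_{(1,0)}$ is
\[
H_j(x,y)=x^j\exp(\tfrac yxN)\Psi_j \ .
\]
It is a polynomial, so $N^{j+1}\Psi_j=0$ and $H_j(0,1)=N^j\Psi_j/j!$. By \eqref{eq:Fequiv} we have $(T')^{M'}H_j(x,y)=H_j(x+M'y,y)$. If $N^j\Psi_j=0$, it follows that $H_j(kM',1)=0$ for all $k\ge0$, and thus $\Psi_j=0$.

The non-zero $\Psi_j$ therefore have pairwise different orders of nilpotency under $N$, and so they are linearly independent. They all lie in the $r^2$-dimensional space $\Lambda\ot\bC$.

(3) Let $L$ be the number field generated by $\mu_{M'}$ and all $\omega_Y(U)$. Let $p$ be a large prime which splits completely in $L$, so that $p\equiv1\pmod{M'}$. By \eqref{eq:psi}, the vectors $\psi(p)$ and $I\langle P^{\ot p}\rangle$ of $\Lambda$ are congruent modulo $1-\zeta_p$, where $\zeta_p$ is a primitive $p$-th root of unity. Hence they are congruent modulo $p$.

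Modulo a prime of $L$ above $p$ we have $\omega_Y(P)^p\equiv\omega_Y(P)$. So \eqref{eq:powers} gives
\[
\Psi_0\equiv\Psi(p)\equiv I\langle P^{\ot p}\rangle\equiv I(e\langle P\rangle) \ .
\]
There are infinitely many such $p$, so the two outer terms are equal.

(4) Let $V_P$ be the span of the vectors $\beta_\gamma=F_\gamma(0,0)$. By \eqref{eq:Fequiv} we have $g\beta_\gamma=\beta_{g\gamma}$. Thus $V_P$ is a quotient of the permutation representation of $SL(2,\bZ/M')$ on primitive vectors. It contains $\beta_{(1,0)}=\Psi_0$.
\end{proof}

\section{The bound on the dimension}\label{sec:bound}

In this section we bound first $M$, then the denominator of $\alpha$, and finally $\D$. The first two bounds hold for all modular categories.

\subsection{The order of the twists}

\begin{proposition}\label{prop:M}
The number $M$ is bounded in terms of $r$.
\end{proposition}

\begin{proof}
Since $E_Q\in eK$, Proposition~\ref{prop:poly}\,(3) and (4) show that $I(E_Q)$ lies in the sum of the spaces $V_{P_U}$. By \eqref{eq:I}, all coordinates of $I(E_Q)$ in the basis of $\Lambda$ are positive. This basis consists of eigenvectors of $T_s$, and every element of $\Theta$ occurs as an eigenvalue. Hence each $\zeta\in\Theta$ is an eigenvalue of $T$ on some $V_P$.

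In $SL(2,\bZ/M')$, the matrix $T$ is conjugate to $T^{a^2}$ for each unit $a$. So $\zeta^{a^2}$ is an eigenvalue of $T$ on $V$, and thus lies in $\Theta$. If $\zeta$ has order $k$, it follows that $(\bZ/k)^\times$ contains at most $r^2$ squares. This holds for only finitely many $k$.
\end{proof}

\subsection{The denominator of $\alpha$}

\begin{proposition}\label{prop:den}
The number $\alpha$ is rational. Its denominator $\Delta$ satisfies
\[
\Delta\le c_1(r)\,(1+\log\D)^{r^2}
\]
for an effectively computable constant $c_1(r)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:poly} to $P=Q$ and set $g(x)=\tau(\Psi(x))\in\bQ[x]$. This polynomial has at most $r^2$ monomials. For positive $a\equiv1\pmod M$, its value $g(a)$ is an integer of modulus at most $\D^a$. Since $\tau(E_Y\ot E_Y)=1$, equations \eqref{eq:alpha2}, \eqref{eq:powers} and \eqref{eq:I} give $g(0)=\alpha$. The claim now follows from Proposition~\ref{prop:M} and Lemma~\ref{lem:few}.
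\end{proof}

\subsection{Landau's argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that all codegrees are rational integers. A Galois conjugate of $\D=f_Q$ is of the form $f_Y=\D/m_Y^2$. The rational number $f_Y/\D$ then has norm one, so $|f_Y|=\D$. By Proposition~\ref{prop:known}\,(4) this forces $f_Y=\D$. Thus $\D$ is rational, and $f_Y\in\bZ\setminus\{0\}$ for all $Y\in\Pi$.

Number the elements of $\Pi$ as $Y_1,\dots,Y_b$ so that the integers $n_i=|f_{Y_i}|$ satisfy $n_1\le\dots\le n_b=\D$. Set
\[
s_i=\sum_{|f_Y|\ge n_i}\alpha_Y=\alpha-\sum_{|f_Y|<n_i}\frac{\omega_Y(Q)}{f_Y} \ .
\]
Then $\D s_i$ is the sum in \eqref{eq:cancel} for $u=|m_{Y_i}|\ge1$. Assume that no $s_i$ vanishes. We have to bound $\D$.

The last sum runs over a Galois-stable set of characters. It is therefore rational, with denominator dividing $n_1\cdots n_{i-1}$. On the other hand, $(\FP Y)^2\le\D$, so \eqref{eq:alpha2} gives $|\alpha_Y|\le|f_Y|^{-1/2}$. Combining the two,
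\[
\frac1{\Delta\,n_1\cdots n_{i-1}}\le|s_i|\le\frac{r}{\sqrt{n_i}} \ .
\]
Hence $n_i\le(r\Delta\,n_1\cdots n_{i-1})^2$, and by induction $n_i\le(r\Delta)^{2\cdot3^{i-1}}$. For $i=b\le r$, Proposition~\ref{prop:den} gives
\[
\D\le\Big(r\,c_1(r)\,(1+\log\D)^{r^2}\Big)^{2\cdot3^{r-1}} \ .
\]
This bounds $\D$ effectively in terms of $r$.
\end{proof}

\section{Categories with two non-projective simple objects}\label{sec:two}

In this section we prove Theorems~\ref{thm:two} and~\ref{thm:four}. Until the last subsection, assume that $\cC$ has exactly two non-projective simple objects. One of them is $\one$, and we call the other one $X$. It is self-dual.

Each simple projective forms a block by itself, and $\Ext^1(\one,\one)=0$ by \cite[Thm.\,2.17]{EO}. So $\one$ and $X$ are the simple objects of a single block $\cD$, and both occur in $P_\one$.

\subsection{The characters on $\cD$}

\begin{lemma}\label{lem:const}
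We have $\omega_Y(X)=\FP X$ for all $Y\in\Pi$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:poly}\,(2) and (3), $N$ annihilates $I(eK)$, and in particular each $E_Y\ot E_Y$. Apply $\id\ot\tau_\one$ and use \eqref{eq:N}. Since $\tau_\one\circ\mathsf n=0$ and $\tau_\one(E_Y)=1$, we find $\mathsf nE_Y=0$. As $\mathsf n$ vanishes on the classes of simple projectives, this reads
\[
\mathsf n\langle P_\one\rangle+\omega_Y(X)\,\mathsf n\langle P_X\rangle=0\qquad\text{for all }Y\in\Pi \ .
\]
Suppose that $\omega_Y(X)$ takes two different values. Then $\mathsf nK=0$, so $N\Lambda=0$. By Proposition~\ref{prop:poly}\,(2), $\Psi$ is then constant for every $P$. Comparing $\Psi(1)$ with $\Psi_0$ and using \eqref{eq:I} gives $K=eK$. This is impossible, as $\dim eK\le|\Pi|<r$. So $\omega_Y(X)=\omega_Q(X)$ for all $Y$.
\end{proof}

\begin{lemma}\label{lem:dich}
If $|\Pi|\ge2$, then $\cD$ is a tensor subcategory of $\cC$.
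\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of composition factors of the objects $X^{\ot k}$, $k\ge0$. By Lemma~\ref{lem:const} we have $\omega_Y(X^{\ot k})=\FP X^{\ot k}$. Since $|\omega_Y(U)|\le\FP U$ for all $U$, each $\omega_Y$ agrees with $\FP$ on $\mathcal X$. The $\omega_Y$ are pairwise distinct, so $\mathcal X\ne\Irr(\cC)$. Hence there is a $Y'\in\Pi\setminus\mathcal X$.

Suppose that $\mathcal X$ contains some $Y\in\Pi$. Then $Y'$ does not occur in $P_\one\ot Y$. The class of this object lies in $J^2$, so it equals $\FP(P_\one)\sum_Z\omega_Z(Y)q_Z$. Taking the coefficient of $[Y']$ and using Proposition~\ref{prop:known}\,(3), we get
\[
0=\sum_{Z\in\Pi}\frac{\omega_Z(Y)\,\omega_Z(Y'^*)}{f_Z}=\frac{m_Ym_{Y'}}{\D}\sum_{Z\in\Pi}\omega_Y(Z)\,\omega_{Y'}(Z^*) \ .
\]
The last sum is the contribution of $\Pi$ to $\omega_Y(\bar E_{Y'})=0$. So the contribution of $\one$ and $X$ vanishes as well. But by Lemma~\ref{lem:const} it equals $\FP P_\one+\FP X\cdot\FP P_X>0$. This contradiction shows that $\mathcal X=\{\one,X\}$.
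\end{proof}

\subsection{The Lagrangian subcategory}
We use two classification results.
\begin{itemize}
\item[(a)] A symmetric finite tensor category over $\bC$ is the representation category of a finite supergroup $G\ltimes W$. Its simple objects are the irreducible representations of the finite group $G$ \cite{De}.
\item[(b)] Suppose that a finite tensor category has exactly two simple objects, that both are invertible, and that the associator on them is trivial. Then it is the representation category of a Nichols Hopf algebra $\bigwedge(W_0)\rtimes\bC\bZ_2$ \cite{EG}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $|\Pi|=1$, the rank is three. Assume that $|\Pi|\ge2$. By Lemma~\ref{lem:dich}, $\cD$ is a finite ribbon category. It has no simple projective object, so it is not modular by Proposition~\ref{prop:known}\,(1). Its M\"uger centre is thus non-trivial, and it contains $X$ because $\Ext^1(\one,\one)=0$.

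Apply (a) to this M\"uger centre. The group $G$ has two irreducible representations, so $G=\bZ_2$ and $X$ is invertible. The categorical dimension of $P_\one$ vanishes, which forces $\dim X=-1$. Also $\theta_X=1$, as $X$ lies in the block of $\one$. Hence $X$ has self-braiding $-1$ and generates the category of super-vector spaces.

For $Y\in\Pi$ we have $\omega_Y(X)=1=-\dim X$, so the double braiding of $X$ and $Y$ is $-1$. Thus $\cC$ is $\bZ_2$-graded, and the trivial component $\cD$ is the centraliser of $X$. A character which equals $\FP$ on $\cD$ equals $\pm\FP$ on the other component, with a fixed sign. So $|\Pi|=2$ and the rank is four.

By (b), $\cD$ is the representation category of some $\bigwedge(W_0)\rtimes\bC\bZ_2$. Its tensor subcategories containing $X$ correspond to the quotients of $W_0$. Each of them is generated by $X$ and by the non-split extensions $A$ of $\one$ by $X$ which it contains.

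Such an $A$ is a projective module over a quotient isomorphic to Sweedler's Hopf algebra, so $A\ot A\cong A\oplus(X\ot A)$. Both summands have only scalar endomorphisms. Hence $\theta$ is the identity on $A$ and on $A\ot A$, and the double braiding on $A\ot A$ is trivial.

Now let $\cE$ be a maximal symmetric tensor subcategory of $\cC$ containing $X$. Then $\cE\subset\cE'\subset\cD$. If $\cE'\ne\cE$, then $\cE'$ contains an extension $A$ as above which is not in $\cE$. The subcategory generated by $\cE$ and $A$ is symmetric, contradicting maximality. So $\cE$ is Lagrangian, and $\cE\simeq\sRep(W)$ by (a).

Finally, $\D=(\FP\cE)^2=4^{\dim W+1}$ by \cite{Sh2}. Since $\D=2\FP\cD>4$, we have $W\ne0$.
\end{proof}

\subsection{Rank at most four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The semisimple case is contained in \cite{BNRW}. Let $\cC$ be non-semisimple of rank $r\le4$. Since $\Ext^1(\one,\one)=0$, it has at least two non-projective simple objects, so $|\Pi|\in\{1,2\}$. If $|\Pi|=1$, then $\D\le c(r)$ by Corollary~\ref{cor:pos}. If $|\Pi|=2$, then $\cC$ is of symplectic fermion type by Theorem~\ref{thm:two}.

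The last assertion holds because all fusion coefficients and all entries of the Cartan matrix are at most $\D$.
\end{proof}

\appendix

\section{Integer-valued polynomials with few monomials}

Here we prove the estimate used in Proposition~\ref{prop:den}.

\begin{lemma}\label{lem:few}
For $M,h\ge1$ there is an effectively computable constant $c$ with the following property. Let $g\in\bQ[x]$ have at most $h$ monomials, and let $s\ge1$. Suppose that $g(a)\in\bZ$ and $|g(a)|\le s^a$ for all positive $a\equiv1\pmod M$. Then the denominator of $g(0)$ is at most $c\,(1+\log s)^h$.
\end{lemma}

\begin{proof}
Replacing $M$ by $4M$, we may assume that $4\mid M$. Write $g=\sum_{j\in S}g_jx^j$ with all $g_j\ne0$. We may assume that $0\in S$ and that $d=\max S$ is positive.

Let $k>1$ with $k\equiv1\pmod M$, and let $j\in S$. Expand
\[
\prod_{i\in S\setminus\{j\}}(z-k^i)=\sum_{l<h}c_lz^l \ ,\qquad c_l\in\bZ \ .
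\]
Then for $v\ge0$,
\begin{equation}\label{eq:lagr}
\sum_{l<h}c_l\,g(k^{l+v})=g_j\,k^{jv}\prod_{i\in S\setminus\{j\}}(k^j-k^i) \ .
\end{equation}

We first bound $d$. Put $k_1=M+1$ and $k_2=k_1^{h+1}$. For $(k,j,v)=(k_1,d,0)$, both sides of \eqref{eq:lagr} are non-zero integers, so $|g_d|\ge k_1^{-dh}$. For $(k,j,v)=(k_2,d,1)$ we have
\[
\sum_l|c_l|=\prod_{i\in S\setminus\{d\}}(1+k_2^i)\le\prod_{i\in S\setminus\{d\}}(k_2^d-k_2^i) \ ,
\]
so \eqref{eq:lagr} gives $|g_d|\,k_2^d\le s^{k_2^h}$. Together these yield $k_1^d\le s^{k_2^h}$, and hence $d\le k_2^h\log s$.

Now let $p$ be a prime. If $p\nmid M$, choose a positive $a\equiv1\pmod M$ divisible by a high power of $p$. Then $g(a)$ and $g(a)-g_0$ are $p$-integral, and so is $g_0$.

If $p\mid M$, use \eqref{eq:lagr} for $(k,j,v)=(k_1,0,0)$. It shows that $g_0\prod_{i\in S\setminus\{0\}}(k_1^i-1)$ is an integer. Since $4\mid M$, the numbers $k_1^i-1$ and $Mi$ have the same $p$-adic valuation.

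Therefore the denominator of $g_0$ divides $\prod_{i\in S\setminus\{0\}}Mi$, which is at most $(Md)^h\le(Mk_2^h\log s)^h$.
\end{proof}

\end{document}
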